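\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\sdif}{\mathbin{\triangle}}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title[F{\o}lner monotilings]{F{\o}lner monotilings of micro-supported groups\\ and a question of Weiss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 43A07, 37B52, 20F65, 03D45}

\begin{abstract}
A question of B.~Weiss asks whether every countable amenable group has a
F{\o}lner sequence of sets that tile the group. We give a positive answer for
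every amenable group with a faithful micro-supported action. This covers the
finitely generated simple groups of Juschenko and Monod and the simple groups
of intermediate growth of Nekrashevych. We also show that the computable
version of the question, which underlies Moriakov's extension of Brudno's
theorem, has a negative answer: there is a computable abelian group in which
every F{\o}lner sequence of tiles computes the halting problem. On the other
hand, the lamplighter group over any computable amenable group has a computable
congruent F{\o}lner monotiling.
\end{abstract}

\maketitle

\section{Introduction}
B.~Weiss showed in \cite{weiss} that if a countable amenable group $\Gamma$ is
residually finite or solvable, then it has a F{\o}lner sequence
$(F_n)_{n\ge1}$ such that
\begin{equation*}
\Gamma=\bigsqcup_{z\in\calZ_n}F_nz
\end{equation*}
for suitable sets $\calZ_n\subseteq\Gamma$. He asked whether every countable
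amenable group has such a \emph{F{\o}lner monotiling}. By \cite{ow}, this is
the question whether the Rokhlin lemma holds with a single F{\o}lner tower.
N.~Moriakov \cite{mor1,mor2} used computable F{\o}lner monotilings to extend
Brudno's theorem on entropy and Kolmogorov complexity beyond $\Z^d$.
A.~Alpeev \cite{alpeev} later proved Brudno's theorem for all computable
amenable groups without them. This left open both the question of Weiss and its
computable version.

The published constructions of F{\o}lner monotilings that we know proceed by
finite quotients, extensions and directed unions. None of these operations
produces a finitely generated infinite simple group. The purpose of this
article is to give a construction that does not use normal subgroups. Our main
result (Theorem \ref{thm.main}) says that \emph{every countable amenable group
with a faithful micro-supported action has a F{\o}lner monotiling}. In
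particular this holds for the simple amenable groups of \cite{jm} and
\cite{nek}. We then answer the computable version of the question in the
negative (Theorem \ref{thm.noncomp}). We also show that every computable
amenable group is a retract of one for which the answer is positive (Theorem
\ref{thm.wreath}).

The article is organized as follows. Sections \ref{ss.amen} and \ref{ss.mono}
recall amenability and monotilings. Homogeneous colourings, our main tool, are
introduced in Section \ref{ss.col}. Section \ref{ss.micro} deals with
micro-supported actions and Section \ref{ss.comp} with computable groups. The
main theorem is proved in Section \ref{s.weiss}, and the results on
computability in Section \ref{s.comp}.

The closest earlier work is \cite{weiss}, whose argument for residually finite
groups is the model for ours, and the recent paper \cite{cmr} of
Cecchi Bernales, Molina and Rivas. The latter proves that a wreath product has
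a congruent F{\o}lner monotiling if \emph{both} factors have one. Theorem
\ref{thm.wreath} asks nothing of the acting group except amenability. Every
amenable group has exact F{\o}lner tilings with finitely many shapes
\cite{dhz}. There is also a weaker problem, due to Chou \cite{chou} and studied
for instance in \cite{mm}, which only asks for a tile containing a given finite
set. Here we need one shape and the F{\o}lner property at the same time. Three
of our ingredients are borrowed. Choosing the point of least colour in a window
is Broder's min-hash rule \cite{broder}, which is close in spirit to the random
coverings of \cite{lind}. Commuting conjugates with small supports are a
standard device for micro-supported groups. Lemma \ref{lem.dil} is a case of
Tijdeman's dilation lemma \cite{tijd}, with its usual proof.

We do not settle the question of Weiss for all amenable groups. We also do not
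know whether the monotilings in Theorem \ref{thm.main} can always be made
congruent, or whether the group in Theorem \ref{thm.noncomp} can be replaced by
a finitely generated one.

\section{Preliminaries}

\subsection{Amenable groups and invariant means}\label{ss.amen}
Let $\Gamma$ be a countable group with identity $\ue$. Given a finite set
$K\subseteq\Gamma$ and $\varepsilon>0$, a nonempty finite set $F$ is called
\textbf{$(K,\varepsilon)$-invariant} if
\begin{equation*}
|kF\setminus F|\le\varepsilon|F|\quad\text{for all }k\in K.
\end{equation*}
In that case $|kF\sdif F|\le2\varepsilon|F|$ for $k\in K$, and all right
translates of $F$ are $(K,\varepsilon)$-invariant too. A sequence of finite
sets is a \textbf{F{\o}lner sequence} if, for all $K$ and $\varepsilon$, its
terms are eventually $(K,\varepsilon)$-invariant. The group is
\textbf{amenable} if it has such a sequence. Equivalently, it has a
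\textbf{left-invariant mean}, that is, a finitely additive probability measure
$m$ defined on all subsets of $\Gamma$ with $m(gA)=m(A)$. For each amenable
group we fix one such mean. We only integrate functions with finitely many
values against it.

\subsection{(Congruent) F{\o}lner monotilings}\label{ss.mono}
A \textbf{monotiling} $[T,\calZ]$ consists of a finite set $T\subseteq\Gamma$,
the \textbf{tile}, and a set $\calZ\subseteq\Gamma$ such that the map
$T\times\calZ\to\Gamma$, $(t,z)\mapsto tz$, is a bijection. Then
$[Tg^{-1},g\calZ]$ is a monotiling for every $g\in\Gamma$. If $\Gamma$ is
amenable, then
\begin{equation}\label{eq.mean}
m(t\calZ)=1/|T|\quad\text{for all }t\in T.
\end{equation}
A \textbf{F{\o}lner monotiling} is a sequence of monotilings
$([F_n,\calZ_n])_{n\ge1}$ whose tiles form a F{\o}lner sequence. It is
\textbf{congruent} if $\ue\in F_1$, $\bigcup_nF_n=\Gamma$, and each $F_{n+1}$
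is a disjoint union of right translates of $F_n$, one of which is $F_n$ itself.
Up to exchanging left and right, this is the notion used in \cite{cc,cmr}.

\subsection{Homogeneous colourings}\label{ss.col}
A \textbf{colouring} of $\Gamma$ is a map $Y:\Gamma\to\Sigma$ to a finite set.
Let $D\subseteq\Gamma$ be a finite set containing $\ue$. The
\textbf{$D$-pattern} of $Y$ at $x\in\Gamma$ is
\begin{equation*}
Y^D(x):=(Y(dx))_{d\in D}.
\end{equation*}
We call $Y$
\begin{enumerate}[a)]
\item \textbf{$D$-homogeneous} if any two nonempty fibres of the map $Y^D$ are
left translates of each other;
\item \textbf{$(D,\delta)$-separating} if $m\{x:Y(gx)=Y(x)\}\le\delta$ for
every $g\in D\setminus\{\ue\}$.
\end{enumerate}
For a $D$-homogeneous colouring, all $D$-patterns that occur have the same
mean.

\begin{exa}
A homomorphism from $\Gamma$ onto a finite group is $D$-homogeneous for every
$D$. It is $(D,0)$-separating if its kernel meets $D$ only in $\ue$. This is
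the situation treated by Weiss. An infinite simple group has no useful
colourings of this kind.
\end{exa}

\subsection{Micro-supported actions}\label{ss.micro}
Let $\Gamma$ act faithfully by homeomorphisms on a nonempty Hausdorff space
$X$. An element is \textbf{supported in} $U\subseteq X$ if it fixes every point
outside $U$. Such an element maps $U$ onto itself. The action is
\textbf{micro-supported} if for every nonempty open set $U$ some element
$r\ne\ue$ is supported in $U$. The space $X$ then has no isolated points.

\begin{exa}\label{ex.full}
Let $\sigma$ be an infinite minimal subshift on $X$. Its topological full group
consists of the homeomorphisms of $X$ that agree locally with powers of
$\sigma$. The derived subgroup $\Gamma$ is infinite, simple and finitely
generated \cite{matui}, and it is amenable \cite{jm}. By minimality, every
nonempty open set contains three disjoint clopen sets of the form $V$,
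$\sigma^aV$, $\sigma^bV$. Their cyclic permutation is a commutator of two
involutions, so it is an element of order $3$ of $\Gamma$. Hence the action is
micro-supported. The simple groups of intermediate growth in \cite{nek} are
alternating full groups of minimal Cantor actions, and they are micro-supported
for the same reason.
\end{exa}

Let $D\ni\ue$ be finite. Nonempty open sets $U_1,\dots,U_M$ are called
\textbf{$D$-adapted} if for all indices $i,j$ and all $d,d'\in D$ one of the
following holds:
\begin{enumerate}[(i)]
\item $i=j$ and $d^{-1}$ agrees with $d'^{-1}$ on $U_i$;
\item $d^{-1}U_i\cap d'^{-1}U_j=\varnothing$.
\end{enumerate}

\begin{lemma}\label{lem.adapted}
Let $\Gamma$ act faithfully on a nonempty Hausdorff space $X$ without isolated
points. For every finite $D\ni\ue$ and every $n$ there are $D$-adapted sets
$U_1,\dots,U_M$ such that each $g\in D\setminus\{\ue\}$ satisfies
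$g^{-1}U_i\cap U_i=\varnothing$ for at least $n$ indices $i$. The sets can be
taken from any prescribed base of the topology.
\end{lemma}
\begin{proof}
The set $\Fix(g)$ of fixed points of $g$ is closed, so its boundary is closed
and nowhere dense. Let $X_0$ be the complement of the union of these boundaries
over $g\in DD^{-1}$. It is open and dense. If $g\in DD^{-1}$ fixes a point of
$X_0$, then it fixes a neighbourhood of that point pointwise.

For $g\in D\setminus\{\ue\}$ the open set $X_0\setminus\Fix(g)$ is nonempty,
hence infinite. Choose $n$ points in each of these sets, one at a time, and
obtain a list $\xi_1,\dots,\xi_M$. When choosing $\xi_j$, avoid the finite sets
$DD^{-1}\xi_i$ with $i<j$. Then the sets $D^{-1}\xi_i$ are pairwise disjoint.

If $d^{-1}\xi_i=d'^{-1}\xi_j$, then $i=j$ and $d'd^{-1}$ fixes $\xi_i$. So (i)
holds for every sufficiently small neighbourhood $U_i$ of $\xi_i$. If
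$d^{-1}\xi_i\ne d'^{-1}\xi_j$, then (ii) holds for all sufficiently small
neighbourhoods, because $X$ is Hausdorff. There are only finitely many
conditions, so they can be met together. Finally, if $g$ moves $\xi_i$, then
(ii) holds for $j=i$, $d=g$, $d'=\ue$.
\end{proof}

\subsection{Computable groups}\label{ss.comp}
Following \cite{rabin,mor2}, a \textbf{computable group} is a group whose
elements are indexed injectively by a computable subset of $\N$, so that
multiplication is computable. A F{\o}lner monotiling $([F_n,\calZ_n])_{n\ge1}$
is \textbf{computable} if some algorithm prints the finite set $F_n$ on input
$n$, and the relation $x\in\calZ_n$ is decidable in $(n,x)$. One can decide
whether a given finite set is $(K,\varepsilon)$-invariant for rational
$\varepsilon$. Thus every computable amenable group has a computable F{\o}lner
sequence, found by exhaustive search.

\section{A question of Weiss}\label{s.weiss}

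The main result of this article is
\begin{thm}\label{thm.main}
Let $\Gamma$ be a countable amenable group with a faithful micro-supported
action on a nonempty Hausdorff space. Then $\Gamma$ has a F{\o}lner monotiling.
\end{thm}

The proof has two parts. In Part A we turn a homogeneous separating colouring
of any amenable group into a F{\o}lner tile. In Part B we construct such
colourings from a micro-supported action.

\subsection{Part A}\label{ss.parta}
The idea is to cut $\Gamma$ into finite cells by a local rule that reads the
colouring. The cells have many shapes, and some of them are far from invariant.
However, the shape of a cell depends only on the pattern at its centre, and all
patterns occupy translates of one set. We can therefore assemble one cell for
each pattern into a single tile. Its boundary is controlled by the
\emph{average} boundary of a cell.

For later use we build the cells out of the tiles of a given monotiling
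$[T_0,\calZ_0]$ with $\ue\in T_0$. For Theorem \ref{thm.main} one can take
$T_0=\{\ue\}$ and $\calZ_0=\Gamma$. Write each $x\in\Gamma$ as
\begin{equation*}
x=\tau(x)\beta(x),\qquad\tau(x)\in T_0,\quad\beta(x)\in\calZ_0.
\end{equation*}
Let $Y:\Gamma\to\Sigma$ be a colouring that \textbf{determines $\tau$}, meaning
that $\tau(x)$ is a function of $Y(x)$. Let $F\ni\ue$ be a finite set with a
fixed enumeration, and let $\prec$ be a linear order on $\Sigma$. For
$b\in\Gamma$ let $\lambda(b)$ be the first $f\in F$ at which $Y(f^{-1}b)$ takes
its $\prec$-least value. Define the \textbf{centre} of $x$ by
\begin{equation*}
c(x):=\lambda(\beta(x))^{-1}\beta(x).
\end{equation*}
Thus $c(x)$ is a point of least colour in the window $F^{-1}\beta(x)$.

\begin{lemma}\label{lem.tile}
Let $\Gamma$ be amenable. Suppose that $Y$ is $D$-homogeneous for some finite
$D\supseteq F^{-1}F$, and let $\calZ$ be a nonempty fibre of $Y^D$. Then there
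is a monotiling $[T,\calZ]$ such that $T$ is a disjoint union of right
translates of $T_0$ and
\begin{equation}\label{eq.bdry}
\frac{|kT\setminus T|}{|T|}\le m\{x:c(kx)\ne c(x)\}\quad\text{for all }k\in\Gamma.
\end{equation}
\end{lemma}
\begin{proof}
For $y\in\Gamma$ put
\begin{equation*}
\Phi(y):=\{f\in F:fy\in\calZ_0\text{ and }\lambda(fy)=f\}.
\end{equation*}
This set may be empty. We have $c(x)=y$ exactly when $\beta(x)=fy$ for some
$f\in\Phi(y)$. Hence
\begin{equation}\label{eq.cell}
c^{-1}(y)=\bigsqcup_{f\in\Phi(y)}T_0fy.
\end{equation}
The condition $fy\in\calZ_0$ says that $\tau(fy)=\ue$, so it depends only on
$Y(fy)$. The value $\lambda(fy)$ depends only on the colours on $F^{-1}fy$.
Since $F\subseteq F^{-1}F\subseteq D$, the set $\Phi(y)$ depends only on
$Y^D(y)$.

By homogeneity, the nonempty fibres of $Y^D$ can be listed without repetition
as $u_1\calZ,\dots,u_N\calZ$. Let $\Phi_i$ be the value of $\Phi$ on
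$u_i\calZ$. The sets $c^{-1}(y)$ partition $\Gamma$. By \eqref{eq.cell}, every
element of $\Gamma$ therefore has exactly one expression
\begin{equation*}
t_0fu_iz,\qquad 1\le i\le N,\quad t_0\in T_0,\quad f\in\Phi_i,\quad z\in\calZ.
\end{equation*}
Fixing $z$, we see that the elements $t_0fu_i$ are pairwise distinct. Thus
\begin{equation}\label{eq.T}
T:=\bigsqcup_{i=1}^N\ \bigsqcup_{f\in\Phi_i}T_0fu_i
\end{equation}
is a disjoint union, and $[T,\calZ]$ is a monotiling.

Let $t=t_0fu_i\in T$ and $x=tz$ with $z\in\calZ$. Then $c(x)=u_iz$. If
$c(kx)=c(x)$, then \eqref{eq.cell} gives $kx\in T_0\Phi_iu_iz\subseteq Tz$, and
so $kt\in T$. Consequently, whenever $t\in T$ and $kt\notin T$, the whole set
$t\calZ$ lies in $\{x:c(kx)\ne c(x)\}$. There are $|kT\setminus T|$ such
elements $t$, and the sets $t\calZ$ are disjoint. Now \eqref{eq.bdry} follows
from \eqref{eq.mean}.
\end{proof}

Note that \eqref{eq.T} is an exact tile for every choice of $F$ and $\prec$.
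These choices only affect its boundary.

\begin{prop}\label{prop.crit}
Let $\Gamma$ be a countable amenable group with a monotiling $[T_0,\calZ_0]$,
where $\ue\in T_0$. For every finite $K\subseteq\Gamma$ and $\varepsilon>0$
there are a finite set $D\ni\ue$ and a number $\delta>0$ with the following
property. If $Y$ is a $D$-homogeneous, $(D,\delta)$-separating colouring that
determines $\tau$, then for suitable $F$ and $\prec$ the tile $T$ of Lemma
\ref{lem.tile} is $(K,\varepsilon)$-invariant.
\end{prop}
\begin{proof}
We may assume that $\ue\in K$. Let $\eta:=\varepsilon/(4|K|)$, and choose a
$(T_0^{-1}KT_0,\eta)$-invariant set $F$ containing $\ue$. Put
\begin{equation*}
P:=F^{-1}T_0^{-1}K,\qquad D:=F^{-1}F\cup PP^{-1},\qquad
\delta:=\frac{\varepsilon}{2|K||P|^2}.
\end{equation*}
Let $Y$ be as in the statement. Call $x\in\Gamma$ \emph{good} if $Y$ is
injective on $Px$. For distinct $p,p'\in P$ we have
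\begin{equation*}
\{x:Y(px)=Y(p'x)\}=p'^{-1}\{y:Y(pp'^{-1}y)=Y(y)\},
\end{equation*}
and this set has mean at most $\delta$. So the points that are not good form a
set of mean at most $|P|^2\delta$.

Fix a good point $x$ and $k\in K$. The windows
\begin{equation*}
W:=F^{-1}\beta(x),\qquad W':=F^{-1}\beta(kx)
\end{equation*}
do not depend on $\prec$, and both lie in $Px$. We have $\beta(kx)=h\beta(x)$
with $h=\tau(kx)^{-1}k\tau(x)\in T_0^{-1}KT_0$. Therefore
\begin{equation*}
|W\sdif W'|=|F^{-1}\sdif F^{-1}h|=|hF\sdif F|\le2\eta|F|.
\end{equation*}
Choose $\prec$ uniformly at random among the linear orders on $\Sigma$. The
colours on $W\cup W'$ are distinct, so the point of least colour is uniformly
distributed in $W\cup W'$. If it lies in $W\cap W'$, then it equals both $c(x)$
and $c(kx)$. Hence $c(kx)\ne c(x)$ has probability at most $2\eta$.

There are finitely many orders, so we may exchange the average over $\prec$
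with the mean. We obtain
\begin{equation*}
\mathbb{E}_{\prec}\sum_{k\in K}m\{x:c(kx)\ne c(x)\}
\le|K|\,(2\eta+|P|^2\delta)=\varepsilon.
\end{equation*}
For some order the sum is at most $\varepsilon$, and \eqref{eq.bdry} completes
the proof.
\end{proof}

\subsection{Part B}\label{ss.partb}
We now construct the colourings. Each colour will be a list of residues, one
for each of several small open sets. Elements with small support will let us
change the residues that occur in a pattern one at a time.

Let $\Gamma$ act faithfully on $X$. Let $U_1,\dots,U_M$ be $D$-adapted sets,
and suppose that $r_i\ne\ue$ is supported in $U_i$. Let $p_i$ be a prime
dividing the order of $r_i$, with $p_i=2$ if the order is infinite. Put
\begin{equation*}
L_i:=\{\ell\in\Gamma:\ell\text{ agrees on }U_i\text{ with }r_i^a
\text{ for some }a\in\Z\}.
\end{equation*}
Every element of $L_i$ maps $U_i$ onto itself, so $L_i$ is a subgroup. If
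$r_i^a$ is the identity on $U_i$, then it is the identity on $X$, so
$r_i^a=\ue$ and $p_i$ divides $a$. Hence $\chi_i(\ell):=a\bmod p_i$ defines a
homomorphism $\chi_i:L_i\to\Z/p_i\Z$. Choose a representative $x_0$ in each
coset $L_ix$ and set $Y_i(\ell x_0):=\chi_i(\ell)$. Then
\begin{equation}\label{eq.equiv}
Y_i(\ell x)=\chi_i(\ell)+Y_i(x)\quad\text{for all }\ell\in L_i,\ x\in\Gamma.
\end{equation}
In particular, $Y_i(\ell x)=Y_i(x)$ whenever $\ell$ is the identity on $U_i$.
Our colouring is $Y:=(Y_1,\dots,Y_M)$.

\begin{lemma}\label{lem.col}
The colouring $Y$ is $D$-homogeneous. If $\Gamma$ is amenable and $g\in D$
satisfies $g^{-1}U_i\cap U_i=\varnothing$ for at least $n$ indices $i$, then
\begin{equation*}
m\{x:Y(gx)=Y(x)\}\le2^{-n}.
\end{equation*}
\end{lemma}
\begin{proof}
The pattern $Y^D(x)$ is the list of the residues $Y_i(dx)$ for $1\le i\le M$
and $d\in D$. Write $(i,d)\sim(j,d')$ if alternative (i) in the definition of
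adapted sets holds. This is an equivalence relation. If $(i,d)\sim(i,d')$, then
$d'd^{-1}$ is the identity on $U_i$, and \eqref{eq.equiv} gives
\begin{equation*}
Y_i(d'x)=Y_i(d'd^{-1}\cdot dx)=Y_i(dx).
\end{equation*}
So $Y^D(x)$ carries the same information as the vector
\begin{equation*}
v(x):=(Y_i(dx))_{[i,d]}\in V:=\prod_{[i,d]}\Z/p_i\Z,
\end{equation*}
which has one coordinate for each equivalence class $[i,d]$.

Fix $(i,d)$ and let $u:=d^{-1}r_id$. By \eqref{eq.equiv},
\begin{equation*}
Y_i(dux)=Y_i(r_idx)=1+Y_i(dx).
\end{equation*}
Suppose that $(j,d')\not\sim(i,d)$. The element $d'ud'^{-1}$ is supported in
$d'd^{-1}U_i$, and this set is disjoint from $U_j$ by alternative (ii). Thus
$d'ud'^{-1}$ is the identity on $U_j$, and
\begin{equation*}
Y_j(d'ux)=Y_j(d'ud'^{-1}\cdot d'x)=Y_j(d'x).
\end{equation*}
So left multiplication by $u$ adds $1$ to the coordinate $[i,d]$ of $v$ and
leaves the other coordinates unchanged.

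Taking products of such elements, we find for every $w\in V$ an element $u_w$
with $v(u_wx)=v(x)+w$ for all $x\in\Gamma$. It follows that $v$ is onto and
that its fibres are left translates of each other. This proves homogeneity.

It also shows that $v$ is uniformly distributed on $V$ with respect to $m$. If
$g^{-1}U_i\cap U_i=\varnothing$, then $[i,g]\ne[i,\ue]$. Classes with different
first indices are always different. Hence $Y(gx)=Y(x)$ forces equalities
between $n$ disjoint pairs of coordinates of $v(x)$. These events are
independent, and each has mean $1/p_i\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $K\subseteq\Gamma$ be finite and $\varepsilon>0$. Apply Proposition
\ref{prop.crit} to the trivial monotiling $[\{\ue\},\Gamma]$ to obtain $D$ and
$\delta$. Here $\tau$ is constant, so every colouring determines it. Choose $n$
with $2^{-n}\le\delta$, and take the sets $U_i$ from Lemma \ref{lem.adapted}.
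Since the action is micro-supported, there are elements $r_i\ne\ue$ supported
in $U_i$. By Lemma \ref{lem.col}, the resulting colouring is $D$-homogeneous
and $(D,\delta)$-separating. So $\Gamma$ has a $(K,\varepsilon)$-invariant
tile. Letting $K$ increase to $\Gamma$ and $\varepsilon$ decrease to $0$, we
obtain a F{\o}lner monotiling.
\end{proof}

Ornstein and Weiss \cite{ow} proved that if $T$ tiles a countable amenable
group, then every free probability-preserving action on a standard space has
towers of shape $T$ that cover all but an arbitrarily small part of the space.
This gives

\begin{cor}
Let $\Gamma$ be as in Theorem \ref{thm.main}, for instance one of the simple
groups in Example \ref{ex.full}. There is a F{\o}lner sequence $(F_n)_{n\ge1}$
with the following property. For every free action of $\Gamma$ preserving a
standard probability measure $\mu$, every $n$ and every $\varepsilon>0$, there
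is a measurable set $B$ such that the sets $gB$, $g\in F_n$, are pairwise
disjoint and $\mu(F_nB)>1-\varepsilon$.
\end{cor}

\section{Computable F{\o}lner monotilings}\label{s.comp}

\subsection{Existence}
The construction of Section \ref{s.weiss} is effective whenever the colourings
are.

\begin{exa}
Let $\Gamma$ be the finitely generated simple group associated in Example
\ref{ex.full} with a minimal subshift $\sigma$, and suppose that the language
of $\sigma$ is decidable. An element of $\Gamma$ is given by a finite table of
cylinders and powers of $\sigma$, and $\sigma$ has no periodic points. So one
can decide whether two elements agree on a given clopen set, and whether two
clopen sets are disjoint. In particular $\Gamma$ is computable.

Enumerate all finite data consisting of sets $F\ni\ue$ and
$D\supseteq F^{-1}F$, clopen $D$-adapted sets $U_i$, elements $r_i$ of order
$3$ supported in $U_i$, and an order $\prec$. The subgroups $L_i$ and the
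homomorphisms $\chi_i$ are computable from these data. Using the coset
representatives of least index, so is $Y$. Let $\calZ$ be the fibre of $Y^D$
that contains $\ue$. The translating elements $u_w$ are explicit, and the value
of $\Phi$ on $u_w\calZ$ is $\Phi(u_w)$. So the tile \eqref{eq.T} can be
printed. Stop at the first data for which it is $(K,\varepsilon)$-invariant.
The search halts by the proof of Theorem \ref{thm.main}. Thus $\Gamma$ has a
computable F{\o}lner monotiling.
\end{exa}

Recall that the wreath product $A\wr G$ consists of the pairs $(\varphi,g)$,
where $g\in G$ and $\varphi:G\to A$ is finitely supported, with
\begin{equation*}
(\psi,h)(\varphi,g)=(\psi\cdot h\varphi,hg),\qquad(h\varphi)(w)=\varphi(h^{-1}w).
\end{equation*}
It is amenable if $A$ and $G$ are, and $G$ is a retract of it. If $A$ is finite
and $G$ is computable, we index $A\wr G$ by listing $g$ and the nontrivial
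values of $\varphi$.

\begin{thm}\label{thm.wreath}
Let $G$ be any countably infinite amenable group, and let $A$ be a nontrivial
countable residually finite amenable group. Then $\Gamma=A\wr G$ has a
congruent F{\o}lner monotiling. If $A$ is finite and $G$ is computable, this
monotiling can be chosen computable.
\end{thm}
\begin{proof}
For a finite set $W\subseteq G$ and a proper normal subgroup $N$ of finite
index in $A$, consider the colouring
\begin{equation*}
Y_{W,N}(\varphi,g):=(\varphi(w)N)_{w\in W}.
\end{equation*}
Its fibres are the translates of the fibre containing $\ue$ by the elements
$(\psi,\ue)$ with $\psi$ supported in $W$. So it is uniformly distributed with
respect to $m$. For fixed $\gamma=(\psi,h)$, the values $Y_{W,N}(\gamma x)$ and
$Y_{h^{-1}W,N}(x)$ determine each other. Hence the fibres of $Y_{W,N}^D$ are
those of $Y_{W',N}$, where $W'$ is the union of the sets $h^{-1}W$ over
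$(\psi,h)\in D$. Thus $Y_{W,N}$ is $D$-homogeneous for every $D$.

Given $D$ and $\delta$, the colouring is also $(D,\delta)$-separating once $W$
is large enough and $N$ is small enough. To see this, let
$\gamma=(\psi,h)\ne\ue$. If $h=\ue$, it suffices that $\psi(w)\notin N$ for
some $w\in W$. If $h\ne\ue$, choose $w_1,\dots,w_n$ such that the $2n$ points
$w_i$, $h^{-1}w_i$ are distinct, and let $W$ contain all $w_i$. The equality
$Y_{W,N}(\gamma x)=Y_{W,N}(x)$ then imposes the $n$ independent conditions
$\psi(w_i)\varphi(h^{-1}w_i)N=\varphi(w_i)N$. So it holds on a set of mean at
most $2^{-n}$.

Call a subset of $\Gamma$ \emph{local} if it is a union of fibres of some
$Y_{W,N}$. Left translates of local sets are local. We construct monotilings
$[F_n,\calZ_n]$ with $\ue\in F_n$ and $\calZ_n$ local, starting from
$[\{\ue\},\Gamma]$. Suppose that $[F_n,\calZ_n]$ is given. Its function $\tau$
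has the local fibres $t\calZ_n$, $t\in F_n$. So $Y_{W,N}$ determines $\tau$
once $W$ is large enough and $N$ is small enough. Let $K$ consist of the first
$n$ elements of $\Gamma$, and put $\varepsilon:=1/(2n|F_n|)$. Proposition
\ref{prop.crit} gives a monotiling $[T,\calZ]$ such that $\calZ$ is local, $T$
is $(K,\varepsilon)$-invariant, and
\begin{equation*}
T=\bigsqcup_{s\in S}F_ns
\end{equation*}
for some $S\subseteq T$. At most $n\varepsilon|T|=|S|/2$ elements $t\in T$
satisfy $Kt\not\subseteq T$. So there is $s\in S$ with $Ks\subseteq T$. Put
$F_{n+1}:=Ts^{-1}$ and $\calZ_{n+1}:=s\calZ$. Then $F_{n+1}$ contains $K$, is
$(K,\varepsilon)$-invariant, and is a disjoint union of right translates of
$F_n$, including $F_n$ itself. The resulting sequence is a congruent F{\o}lner
monotiling.

Now let $A$ be finite and $G$ computable, and take $N$ trivial throughout. From
the previous step we can compute a finite set $W_n$ such that $Y_{W_n,N}$
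determines $\tau$. For each choice of $F$, $D\supseteq F^{-1}F$,
$W\supseteq W_n$ and $\prec$, take for $\calZ$ the fibre of $Y^D_{W,N}$
containing $\ue$. Then we can print the tile \eqref{eq.T} and decide membership
in $\calZ$. We search through these choices until the tile is
$(K,\varepsilon)$-invariant, and then search for $s$. Both searches halt by the
preceding paragraph.
\end{proof}

\subsection{Non-existence}
The obstruction is arithmetic. An almost invariant set cannot tell an element
of infinite order from one of very large prime order, but a tile can.

\begin{lemma}\label{lem.dil}
Let $[T,\calZ]$ be a monotiling of an abelian group $G$, written additively,
and let $a\in G$ have prime order $q$. If $T\cap(T+a)\ne\varnothing$, then
$|T|\ge q$.
\end{lemma}
\begin{proof}
Suppose that $|T|<q$. We have $\mathbf{1}_T*\mathbf{1}_{\calZ}=1$. So the
$q$-th convolution power of $\mathbf{1}_T$ satisfies
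\begin{equation*}
\mathbf{1}_T^{*q}*\mathbf{1}_{\calZ}=|T|^{q-1}\equiv1\pmod q.
\end{equation*}
The group ring of $G$ over $\Z/q\Z$ is commutative, and so
$\mathbf{1}_T^{*q}\equiv\sum_{t\in T}\mathbf{1}_{\{qt\}}\pmod q$. Therefore
\begin{equation*}
\sum_{t\in T}\mathbf{1}_{\calZ}(x-qt)\equiv1\pmod q\quad\text{for all }x\in G.
\end{equation*}
The sum lies between $0$ and $q-1$, so it equals $1$. Now let $t,t+a\in T$ and
$z\in\calZ$. Since $q(t+a)=qt$, the sum is at least $2$ at $x=qt+z$. This is a
contradiction.
\end{proof}

\begin{thm}\label{thm.noncomp}
There is a computable abelian group $G$ such that every F{\o}lner sequence of
tiles of $G$, given as a sequence of finite lists, computes the halting
problem. In particular, $G$ has no computable F{\o}lner monotiling.
\end{thm}
\begin{proof}
Fix an effective enumeration of programs. If the $n$-th program halts after
$s_n$ steps, let $q_n$ be the least prime greater than $s_n$ and put
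$C_n:=\Z/q_n\Z$. If it does not halt, put $C_n:=\Z$. Let $a_n$ be the standard
generator of $C_n$, and let
\begin{equation*}
G:=\bigoplus_{n\ge1}C_n.
\end{equation*}
For an integer $j\ne0$, we have $ja_n=0$ if and only if the $n$-th program
halts within $|j|$ steps and $q_n$ divides $j$. Thus equality of formal sums
$\sum_nj_na_n$ is decidable. Index each element of $G$ by the least code of a
formal sum that represents it. This makes $G$ a computable group.

Let $(F_k)_{k\ge1}$ be a F{\o}lner sequence of tiles. Given $n$, search for $k$
with $F_k\cap(F_k+a_n)\ne\varnothing$. Such a $k$ exists by the F{\o}lner
property. If the $n$-th program halts, then Lemma \ref{lem.dil} gives
$s_n<q_n\le|F_k|$. So running the program for $|F_k|$ steps decides whether it
halts.
\end{proof}

Thus the hypothesis of \cite{mor1,mor2} is a real restriction, even among
abelian groups. It is shown in \cite{mor1} that this hypothesis, in the form
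defined in Section \ref{ss.comp}, is preserved by computable extensions.
Applying Theorem \ref{thm.wreath} to $(\Z/2\Z)\wr G$, with $G$ from Theorem
\ref{thm.noncomp}, we obtain

\begin{cor}
The existence of a computable F{\o}lner monotiling is not inherited by
computable subgroups or by computable quotients. It is not even inherited by
computable retracts.
\end{cor}

\end{document}
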